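\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hn}{\lfloor n/2\rfloor}

\begin{document}

\title{On the number of irreducible points\\ in polyhedra of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integer point $x$ of a polyhedron $P$ is irreducible if no nonzero integer vector $z$
satisfies $x\pm z\in P$. We prove that a polytope in $\RR^n$ given by $m$ inequalities,
whose integer points lie in $\{0,\dots,k-1\}^n$, has at most $C^n(m/n)^{\hn}\log^{n-1}k$
irreducible points, where $C$ is an absolute constant. This removes a factor of about
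$n^{5n}$ from the bound of Chirkov and Zolotykh, and it is optimal up to the value of $C$
for $2n\le m\le 2nk^{2/3-\varepsilon}$. We prove a similar bound in terms of the largest minor
$\Delta$ of the constraint matrix, and for fixed $n$ we find the exact order of the maximum for
all $m\ge 2n$ and all $\Delta$. As an application, the teaching dimension of threshold
functions of $k$-valued logic is $\log^{n-2}k$ up to a factor $C^n$, for all $n,k\ge2$.
\end{abstract}

\section{Introduction}

Consider a polyhedron $P=\{x\in\RR^n:\ Ax\le b\}$ given by $m\ge n$ inequalities.
A point $x\in P\cap\ZZ^n$ is {\em irreducible} if there is no $z\in\ZZ^n\setminus\{0\}$ with
$x\pm z\in P$. Let $N(P)$ be the number of such points. Every vertex of
$P_I=\conv(P\cap\ZZ^n)$ is irreducible, so $N(P)$ also bounds the number of these vertices. Put
$$
E_k=\{0,1,\dots,k-1\},\qquad \zeta=(m/n)^{\hn}.
$$
Up to a factor exponential in $n$, the number $\zeta$ is the largest possible number of vertices
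of $P$. We write $\Delta(A)$ for the largest absolute value of an $n\times n$ minor of $A$.

Chirkov and Zolotykh \cite{CZ} proved that $N(P)=O(m^{\hn}\log^{n-1}k)$ if $n$ is fixed and
$P\cap\ZZ^n\subseteq E_k^n$. For a polytope given by an integer system with
$|a_{ij}|\le\alpha$, $|b_i|\le\beta$ they obtained the same bound with $\alpha\beta$ in place
of $k$. Their inequalities are explicit. For $k\ge n$ the first of them has the form
$2^{O(n)}n^{5n}\zeta\log^{n-1}k$.

Upper bounds for the number of vertices of $P_I$ go back to \cite{Sh}, \cite{CHKM}; see the
surveys \cite{Zo}, \cite{VC}. For integer systems the strongest general ones known to us are
due to Veselov and Chirkov (see \cite{GMS} and the recent account in \cite{CVGMZ}). They are
$$
2^{O(n)}n^{2n}\zeta\,\log^{n-1}\bigl(n\Delta(A\,|\,b)\bigr)
\qquad\mbox{and}\qquad
2^{O(n)}n^{2n}\zeta^2\log^{n-1}\bigl(n\Delta(A)\bigr).
$$
For small minors there is also the bound $2\binom mn\Delta(A)^{n-1}$ of \cite{GMS}.

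Lower bounds were found by Veselov, by B\'ar\'any, Howe and Lov\'asz \cite{BHL}, and by Chirkov;
see \cite{Zo}, \cite{VC}. They show that for fixed $n$ the exponents $\hn$ and $n-1$ cannot be
lowered.

Our main result gives the correct dependence on the dimension. By Theorem~\ref{t:k}, for
all $n$, all $m\ge n$ and all $k\ge2$,
\begin{equation}\label{e:k}
N(P)\le C^n\zeta\log^{n-1}k\qquad\mbox{if } P\cap\ZZ^n\subseteq E_k^n,
\end{equation}
where $C$ is an absolute constant. If $A$ is an integer matrix of rank $n$ and
$\Delta(A)\le\Delta$, then by Theorem~\ref{t:D}, for every $b$,
\begin{equation}\label{e:D}
N(P)\le C^n\zeta\log^{n-1}\bigl(2\Delta^{1/n}\bigr).
\end{equation}
Theorem~\ref{t:low} shows that both bounds are optimal up to the value of $C$, even for the
vertices of $P_I$. For (\ref{e:k}) this holds when $2n\le m\le2nk^{2/3-\varepsilon}$, and for
(\ref{e:D}) when $m\ge 2n$ and $\zeta\le\Delta^{1-\varepsilon}$, where $\varepsilon>0$ is fixed.
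No relation between $k$ and $n$ is required.

For fixed $n\ge2$, Theorems~\ref{t:fix} and~\ref{t:low} cover all $m\ge2n$ and all $\Delta\ge1$.
The maximum of $N(P)$ and the maximum number of vertices of $P_I$ are both
$$
\Theta\bigl(\mu\log^{n-1}(2\Delta/\mu)\bigr),\qquad \mu=\min\{\zeta,\Delta\}.
$$
In terms of $k$ we do not determine the exact order for all $m$; see the remark at the end of
Section~\ref{s:low}.

Like the earlier proofs, ours rests on Shevchenko's separation property \cite{Sh} and on a dyadic
subdivision of the slacks. In \cite{CZ} a factor $n^{2n}$ is lost in covering $P$ by
parallelepipeds. We instead distribute each point among the vertices of $P$, with weights
defined by its Macbeath region (Section~\ref{s:w}). Macbeath regions were combined with the
reverse Santal\'o inequality in \cite{AFM} to construct coverings of convex bodies, and a
decomposition of the polar body similar to ours is used in \cite{FVW}.
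Another factor $n^{3n}$ is lost in \cite{CZ} in bounding the size of the coefficients. We instead
count directly the dyadic classes that contain a point of $E_k^n$, using a Gaussian measure on
$\ZZ^n$ (Section~\ref{s:pat}). The upper bounds are derived in Section~\ref{s:up} and the lower
bounds in Section~\ref{s:low}.

Section~\ref{s:td} treats the teaching dimension $\sigma(n,k)$ of the class of threshold
functions on $E_k^n$. For fixed $n\ge2$ it is $\Theta(\log^{n-2}k)$, by \cite{SZ} and \cite{CZ}.
Theorem~\ref{t:td} shows that $c^n\log^{n-2}k\le\sigma(n,k)\le C^n\log^{n-2}k$ for all $n,k\ge2$.

\paragraph{Notation}
The base of $\log$ is $2$. The letters $C$ and $c$ denote positive absolute constants, which may
change from line to line. The constant in $O_n$ depends only on $n$. The rows of $A$ are $a_i$,
the {\em slacks} are $s_i(x)=b_i-a_ix$, and for $s_i(x)>0$ we put
$$u_i(x)=\lfloor\log s_i(x)\rfloor.$$
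By $|z|$ we denote the Euclidean norm, and by $e_i$ the $i$-th coordinate vector.

\section{Separated sets in a simple polyhedron}\label{s:w}

We call $G\subseteq P$ {\em separated in $P$} if $2x-y\notin P$ for all distinct $x,y\in G$.
Any set of irreducible points is separated. For $n=1$ a separated set has at most two points,
so let $n\ge2$.

In this section $A$ has rank $n$ and the system $Ax\le b$ is {\em simple}: at each vertex $v$
of $P$ exactly $n$ slacks vanish. This holds for all $b$ outside finitely many hyperplanes.
Let $I_v$ be the set of indices of these slacks, and $D_v=|\det(a_i)_{i\in I_v}|$. One more
inequality makes $P$ bounded without cutting off a vertex. Hence the Upper Bound Theorem
\cite{McM} gives, for the number $\nu$ of vertices of $P$,
\begin{equation}\label{e:ubt}
\nu\le2\binom{m+1}{\hn}\le C^n\zeta .
\end{equation}

For a point $x$ with positive slacks put
$$
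M(x)=\{z:\ x\pm z\in P\}=\{z:\ |a_iz|\le s_i(x)\mbox{ for all }i\},\qquad
w_v(x)=\frac{D_v\vol M(x)}{\prod_{i\in I_v}2s_i(x)} .
$$
The set $x+M(x)$ is the Macbeath region of $x$. The {\em weight} $w_v(x)$ is the fraction of
the parallelepiped $\{z:\ |a_iz|\le s_i(x),\ i\in I_v\}$ occupied by $M(x)$.

\begin{lemma}\label{l:sum}
If all slacks of $x$ are positive, then $\sum_v w_v(x)\ge(\pi/4)^n$.
\end{lemma}

\begin{proof}
Let $K=\conv\{0,a_1/s_1(x),\dots,a_m/s_m(x)\}$. The polar of $M(x)$ is
$M(x)^\circ=\conv(K\cup-K)$. Since $0\in K$, its volume is at most $2^n\vol K$, by a theorem
of Rogers and Shephard \cite{RS}. Every origin-symmetric convex body $M$ satisfies
$\vol M\cdot\vol M^\circ\ge\pi^n/n!$, by a theorem of Kuperberg \cite{Ku}. Therefore
$$n!\vol K\cdot\vol M(x)\ge(\pi/2)^n.$$

Every $y\in K$ satisfies $y(x'-x)\le1$ for all $x'\in P$, so the linear form $y$ attains its
maximum on $P$ at a vertex $v$. Then $y=\sum_{i\in I_v}\lambda_ia_i/s_i(x)$ with
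$\lambda_i\ge0$, and $\sum\lambda_i=y(v-x)\le1$. Thus $K$ is covered by the simplexes with
vertices $0$ and $a_i/s_i(x)$, $i\in I_v$. Hence
$n!\vol K\le\sum_vD_v/\prod_{i\in I_v}s_i(x)$, and the lemma follows.
\end{proof}

In the next two lemmas $G$ is a finite set, separated in $P$, on which all slacks are positive.

\begin{lemma}\label{l:line}
A line meets at most four of the sets $x+\frac17M(x)$, $x\in G$.
\end{lemma}

\begin{proof}
Let $x\ne y$ be in $G$, and let $x'\in x+\frac17M(x)$, $y'\in y+\frac17M(y)$. For some $i$ we
have $s_i(y)>2s_i(x)$, and so
$$s_i(y')\ge\tfrac67s_i(y)>\tfrac{12}7s_i(x)\ge\tfrac32s_i(x').$$
Hence $x'\ne y'$ and $3x'-2y'\notin P$.

Suppose that five such points lie on a line. Choose the coordinate on it so that they are
$0<t_1<t_2<t_3<1$. The segment $[0,1]$ lies in $P$, so $3t_1>1$ and $3t_3-2<0$. This gives
$t_3-t_1<1/3$. For $j=1,2$ we also have $3t_{j+1}-2t_j>1$ and $3t_j-2t_{j+1}<0$, so
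$t_{j+1}-t_j>1/5$. Then $t_3-t_1>2/5$, a contradiction.
\end{proof}

For $j\in I_v$ define $\Pi_{vj}z=(a_iz)_{i\in I_v\setminus\{j\}}$ and
$$
w_{vj}(x)=\frac{\vol_{n-1}\Pi_{vj}M(x)}{\prod_{i\in I_v\setminus\{j\}}2s_i(x)} .
$$
In the coordinates $a_iz/(2s_i(x))$, $i\in I_v$, the body $M(x)$ lies in a unit cube. It has
volume $w_v(x)$, and its projections to the coordinate hyperplanes have volumes $w_{vj}(x)$.
Fubini's theorem and the Loomis--Whitney inequality give
\begin{equation}\label{e:lw}
w_v(x)\le w_{vj}(x),\qquad w_v(x)^{n-1}\le\prod_{j\in I_v}w_{vj}(x).
\end{equation}

\begin{lemma}\label{l:col}
If the functions $u_i$, $i\in I_v\setminus\{j\}$, are constant on $G$, then
$\sum_{x\in G}w_{vj}(x)\le5^n$.
\end{lemma}

\begin{proof}
Put $t_i=2^{u_i}$. On each set $x+\frac17M(x)$ we have $\frac67t_i\le s_i\le\frac{16}7t_i$.
So the images of these sets under $\Pi_{vj}$ lie in one box with sides $\frac{10}7t_i$.
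The fibres of $\Pi_{vj}$ are lines, and by Lemma~\ref{l:line} no point of the box is covered
more than four times. Hence $\sum_x\vol_{n-1}\Pi_{vj}M(x)\le4\cdot10^{n-1}\prod t_i$.
It remains to use $s_i(x)\ge t_i$.
\end{proof}

\section{Dyadic classes of grid points}\label{s:pat}

Here we bound the number of values that the vector $u(x)$ can take on $E_k^n$. The coefficients
of the slacks are arbitrary real numbers.

Let $U\subset\ZZ^d$ be finite, $I\subseteq\{1,\dots,d\}$ and $h\in\ZZ^I$. We say that $U$
{\em shatters} $(I,h)$ if for each $J\subseteq I$ there is $u\in U$ such that
$$u_i=h_i\quad(i\in J),\qquad u_i<h_i\quad(i\in I\setminus J).$$
The restriction of a shattered pair to a subset of $I$ is again shattered. The next lemma is a
variant of the Sauer--Shelah--Pajor lemma, close to those in \cite{Ve}.

\begin{lemma}\label{l:sh}
The set $U$ shatters at least $|U|$ pairs.
\end{lemma}

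\begin{proof}
We use induction on $d$; the case $d=0$ is trivial. Consider the slices
$U_t=\{u\in\ZZ^{d-1}:\ (u,t)\in U\}$. Suppose that $(I,h)$ is shattered exactly by
$U_{t_1},\dots,U_{t_l}$, where $t_1<\dots<t_l$. Then $U$ shatters $(I,h)$ and the $l-1$ pairs
$(I\cup\{d\},(h,t_j))$, $j\ge2$. Summing over $(I,h)$, we get at least $\sum_t|U_t|=|U|$
distinct pairs.
\end{proof}

For a positive definite quadratic form $Q$ put $\theta(Q)=\sum_{z\in\ZZ^n}e^{-Q(z)}$. Let $\EE_Q$
denote expectation for a random vector $Z$ equal to $z\in\ZZ^n$ with probability
$e^{-Q(z)}/\theta(Q)$. By symmetry $\EE_QZ=0$. Part (a) below is standard, and part (b) is due
to Regev and Stephens-Davidowitz \cite{RSD}. We include the short proofs.

\begin{lemma}\label{l:g}
Let $\ell$ and $\ell'$ be linear forms.

{\rm(a)} If $\ell^2\le Q$ on $\RR^n$, then $\EE_Q\,\ell(Z)^2\le1/2$.

{\rm(b)} $\EE_{Q+\ell'^2}\,\ell(Z)^2\le\EE_Q\,\ell(Z)^2$.
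\end{lemma}

\begin{proof}
(a) Write $\ell=B(\cdot,y)$, where $B$ is the symmetric bilinear form of $Q$. From
$Q(y)^2=\ell(y)^2\le Q(y)$ we get $Q(y)\le1$. By Poisson summation
$\sum_ze^{-Q(z-ty)}\le\theta(Q)$, that is, $\EE_Qe^{2t\ell(Z)}\le e^{t^2Q(y)}$.
Now compare the terms of order $t^2$ as $t\to0$.

(b) The derivative of $\EE_{Q+t\ell'^2}\ell(Z)^2$ in $t$ is minus the covariance of $\ell(Z)^2$
and $\ell'(Z)^2$. So it suffices to show that this covariance is nonnegative for every $Q$.
Let $Z'$ be an independent copy of $Z$, and let $g=\ell\ell'$. Twice the covariance equals
$$
\EE\bigl(\ell(Z)^2-\ell(Z')^2\bigr)\bigl(\ell'(Z)^2-\ell'(Z')^2\bigr)=\EE\,g(Z+Z')\,g(Z-Z').
$$
The map $(z,z')\mapsto(z+z',z-z')$ is a bijection onto the pairs of integer vectors congruent
modulo $2$, and $2Q(z)+2Q(z')=Q(z+z')+Q(z-z')$. So the last expectation is
$$
\theta(Q)^{-2}\sum_{\omega\in\{0,1\}^n}
\Bigl(\sum_{y\in\omega+2\ZZ^n}g(y)e^{-Q(y)/2}\Bigr)^2,
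$$
which is nonnegative.
\end{proof}

\begin{theorem}\label{t:pat}
Let $d\le n$ and $k\ge2$, and let the affine functions $s_i(x)=b_i-a_ix$ $(i=1,\dots,d)$ be
positive on $X\subseteq E_k^n$. Then $u(x)=(u_1(x),\dots,u_d(x))$ takes at most $C^n\log^dk$
values on $X$.
\end{theorem}

\begin{proof}
At the cost of a factor $2^d$ we assume that each $u_i$ has constant parity on $X$.
Put $U=u(X)$. By Lemma~\ref{l:sh} it suffices to count the pairs shattered by $U$.

Fix $I$ with $|I|=r\ge1$. For $h\in(\ZZ\cup\{+\infty\})^I$ define, with $4^{-\infty}=0$,
$$
Q_h(z)=\frac1{25}\Bigl(\frac{r|z|^2}{nk^2}+\sum_{i\in I}4^{-h_i}(a_iz)^2\Bigr),
$$
$$
\psi(h)=\ln\theta(Q_h),\qquad \gamma_i(h)=4^{-h_i}\,\EE_{Q_h}(a_iZ)^2 .
$$
The function $\psi$ is nondecreasing in each $h_i$. Since
$\sum_{t\in\ZZ}e^{-\beta t^2}\le1+\sqrt{\pi/\beta}$, we have
\begin{equation}\label{e:psi}
0\le\psi(h)\le n\ln\bigl(10k\sqrt{n/r}\,\bigr)\le\frac{3n^2}r\log k .
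\end{equation}
If $h_i$ is finite, Jensen's inequality gives
\begin{equation}\label{e:inc}
\psi(h+e_i)-\psi(h)=\ln\EE_{Q_h}\exp\Bigl(\frac3{100}\,4^{-h_i}(a_iZ)^2\Bigr)
\ge\frac3{100}\,\gamma_i(h).
\end{equation}

{\em Step 1. If $(I,h)$ is shattered, then $\gamma_i(h)\ge1/50$ for at least
$p=\lceil r/625\rceil$ indices~$i$.}

For each $J\subseteq I$ choose $x_J\in X$ such that $u(x_J)$ is as in the definition of
shattering. The number $2^{-h_i}s_i(x_J)$ lies in $[1,2)$ for $i\in J$. By the parity
assumption it lies in $(0,1/2)$ for $i\in I\setminus J$. So the integer vector
$z_J=x_J-x_\emptyset$ satisfies $Q_h(z_J)\le(r+4r)/25=r/5$. Put
$$
\varphi(t)=\frac1{1+e^{-t}},\qquad t_i(z)=8\cdot2^{-h_i}s_i(x_\emptyset+z)-6,
$$
$$
W_J(z)=\prod_{i\in J}\varphi(t_i(z))\prod_{i\in I\setminus J}\varphi(-t_i(z)).
$$
Since $\varphi(t)+\varphi(-t)=1$, we have $\sum_JW_J=1$. At $z=z_J$ all arguments of $\varphi$
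in $W_J$ are at least $2$. Write $\EE=\EE_{Q_h}$. The difference $t_i(z_J+Z)-t_i(z_J)$ has mean
$0$ and variance $64\gamma_i(h)$. As $\ln\varphi(2)>-0.14$ and $(\ln\varphi)''\ge-1/4$, Taylor's
formula gives
$$
\EE\ln W_J(z_J+Z)\ge-0.14r-8\sum_{i\in I}\gamma_i(h).
$$
Shifting the summation variable by $z_J$ and applying Jensen's inequality, we obtain
\begin{align*}
1=\sum_J\EE\,W_J(Z)&=\sum_J\EE\Bigl(e^{Q_h(Z)-Q_h(z_J+Z)}\,W_J(z_J+Z)\Bigr)\\
&\ge2^r\exp\Bigl(-\frac r5-0.14r-8\sum_{i\in I}\gamma_i(h)\Bigr).
\end{align*}
Hence $\sum_i\gamma_i(h)\ge r/25$. By Lemma~\ref{l:g}(a) each $\gamma_i(h)$ is at most $25/2$.
The terms smaller than $1/50$ add up to at most $r/50$, so there are at least $r/625$ other terms.

{\em Step 2. Fix $J=\{i_1,\dots,i_p\}\subseteq I$ and the components $h_i$, $i\in I\setminus J$.
Then at most $\bigl(C(n/r)^2\log k\bigr)^p$ vectors $h\in\ZZ^I$ satisfy $\gamma_i(h)\ge1/50$
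for all $i\in J$.}

Let $h^{(j)}$ be obtained from $h$ by replacing the components $i_{j+1},\dots,i_p$ by $+\infty$.
By Lemma~\ref{l:g}(b), $\gamma_{i_j}(h^{(j)})\ge\gamma_{i_j}(h)\ge1/50$. Assign to $h$ the sequence
$$\bigl\lfloor2000\,\psi(h^{(j)})\bigr\rfloor\qquad(j=1,\dots,p).$$
Suppose that two of our vectors $h$, $\tilde h$ first differ in the component $i_j$, and
$\tilde h_{i_j}>h_{i_j}$. Then $\tilde h^{(j)}\ge h^{(j)}+e_{i_j}$, and (\ref{e:inc}) gives
$\psi(\tilde h^{(j)})>\psi(h^{(j)})+1/2000$. So distinct vectors get distinct sequences.
These sequences are nonincreasing, and by (\ref{e:psi}) their terms lie between $0$ and
$R=\lfloor6000(n^2/r)\log k\rfloor$. Their number is at most
$$\binom{R+p}p\le\bigl(e(1+R/p)\bigr)^p\le\bigl(C(n/r)^2\log k\bigr)^p.$$

{\em Step 3.} Let $S_r$ be the largest number of shattered pairs with a given $r$-element set $I$;
thus $S_0\le1$. To specify such a pair we choose a set $J$ of $p$ indices provided by Step~1,
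then the restriction of $h$ to $I\setminus J$, which is shattered, and then the rest of $h$.
There are at most $\binom rp\le(625e)^p$ choices of $J$. By Step~2,
$$
S_r\le\bigl(C_1(n/r)^2\log k\bigr)^pS_{r-p}
$$
with an absolute constant $C_1\ge1$. Since $r^p(r-p)!\ge r!$, induction gives
$$
S_r\le(C_1\log k)^r\,(n^r/r!)^2\le e^{2n}(C_1\log k)^d .
$$
Summing over the $2^d$ sets $I$ completes the proof.
\end{proof}

\section{Irreducible points in a polyhedron}\label{s:up}

We first prove (\ref{e:k}) for arbitrary separated sets. This generality is needed in
Section~\ref{s:td}.

\begin{theorem}\label{t:k}
Let $m\ge n\ge1$, $k\ge2$, $A\in\RR^{m\times n}$, $b\in\RR^m$ and $P=\{x:\ Ax\le b\}$.
If $G\subseteq P\cap E_k^n$ is separated in $P$, then
$$|G|\le C^n(m/n)^{\hn}\log^{n-1}k .$$
In particular, this bound holds for $N(P)$ if $P\cap\ZZ^n\subseteq E_k^n$.
\end{theorem}

\begin{proof}
Let $n\ge2$. Add the inequalities $x_j\ge0$, so that the matrix has rank $n$ and at most $2m$
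rows. Then increase the right-hand sides by small generic amounts. The system becomes simple, all
slacks become positive on $G$, and the finitely many conditions $2x-y\notin P$ are preserved.

For a vertex $v$ choose $j\in I_v$, and split $G$ into classes according to the values of $u_i$,
$i\in I_v\setminus\{j\}$. By Theorem~\ref{t:pat} there are at most $C^n\log^{n-1}k$ classes.
By (\ref{e:lw}) and Lemma~\ref{l:col}, the sum of $w_v$ over a class is at most $5^n$.
Now Lemma~\ref{l:sum} gives
$$
(\pi/4)^n|G|\le\sum_v\sum_{x\in G}w_v(x)\le\nu\cdot5^nC^n\log^{n-1}k,
$$
and it remains to apply (\ref{e:ubt}).
\end{proof}

For bounds in terms of minors we need to estimate $D=\sum_vD_v$. A volume argument of the
following kind is used in \cite{Bl} to count the vertices of $P$.

\begin{lemma}\label{l:D}
For a simple system of rank $n$ we have $D\le\bigl(C\log(2m/n)\bigr)^{n/2}\Delta(A)$ and
$D=O_n(\Delta(A))$.
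\end{lemma}

\begin{proof}
Let $K=\conv\{\pm a_1,\dots,\pm a_m\}$. The simplex with vertices $0$ and $a_i$, $i\in I_v$, lies
in the normal cone of $v$. These simplexes have disjoint interiors, so $D\le n!\vol K$.

The ratio $\vol K/\Delta(A)$ is invariant under linear maps, so we may assume that the smallest
ellipsoid containing $K$ is the unit ball. By John's theorem the identity matrix equals
$\sum\lambda_ia_i^\top a_i$, where $\lambda_i\ge0$ and $\sum\lambda_i=n$. The Cauchy--Binet formula
gives $1\le\Delta(A)^2n^n/n!$, so $\Delta(A)\ge e^{-n/2}$. The second bound now follows from
$\vol K\le2^n$. The first follows from the theorem of \cite{CP}, \cite{Gl}: if $m\ge n$ and all
$|a_i|\le1$, then $\vol K\le\bigl(C\sqrt{\log(2m/n)}/n\bigr)^n$.
\end{proof}

\begin{theorem}\label{t:D}
Let $A\in\ZZ^{m\times n}$ have rank $n\ge2$, and let $\Delta(A)\le\Delta$, $b\in\RR^m$ and
$P=\{x:\ Ax\le b\}$. Then
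$$N(P)\le C^n(m/n)^{\hn}\log^{n-1}\bigl(2\Delta^{1/n}\bigr).$$
In particular, $N(P)\le C^n(m/n)^{\hn}\log^{n-1}(n\alpha)$ if all $|a_{ij}|\le\alpha$.
\end{theorem}

\begin{proof}
Replace each $b_i$ by a generic number between $\lfloor b_i\rfloor+\frac12$ and
$\lfloor b_i\rfloor+1$. This does not change $P\cap\ZZ^n$. The system becomes simple, and
$u_i\ge-1$ on $P\cap\ZZ^n$. Let $G$ be any nonempty finite set of irreducible points, and put
$$\lambda_v(x)=\sum_{i\in I_v}(u_i(x)+1).$$
For $x\in G$ the body $M(x)$ contains no nonzero integer vector, so $\vol M(x)\le2^n$ by
Minkowski's theorem. Hence
\begin{equation}\label{e:mink}
w_v(x)\le D_v\,2^{\,n-\lambda_v(x)} .
\end{equation}

Let $T=\lfloor3n+\log D\rfloor$. By (\ref{e:mink}), the vertices with $\lambda_v(x)>T$ contribute
at most $4^{-n}\le\frac12(\pi/4)^n$ to the sum in Lemma~\ref{l:sum}. Now fix $v$ and $j\in I_v$.
On the points with $\lambda_v(x)\le T$, the vector $(u_i)_{i\in I_v\setminus\{j\}}$ takes at most
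$$\binom{T+n-1}{n-1}\le e^n\Bigl(4+\frac{\log D}n\Bigr)^{n-1}$$
values. So (\ref{e:lw}) and Lemma~\ref{l:col} yield
$$|G|\le C^n\nu\log^{n-1}\bigl(2D^{1/n}\bigr).$$

Put $l=\log(2m/n)$. If $\Delta^{1/n}\ge l$, then $D^{1/n}\le C\Delta^{2/n}$ by Lemma~\ref{l:D}, and
the theorem follows from (\ref{e:ubt}). Otherwise $\nu\le D\le(Cl^2)^n$, and
$$|G|\le C^nD^2\le C^nl^{4n}\le C^n(m/n)^{n/3}\le C^n\zeta .$$
The last assertion follows from Hadamard's inequality $\Delta(A)^{1/n}\le\alpha\sqrt n$.
\end{proof}

\begin{theorem}\label{t:fix}
Under the assumptions of Theorem~\ref{t:D}, with $\mu=\min\{\zeta,\Delta\}$,
$$N(P)=O_n\bigl(\mu\log^{n-1}(2\Delta/\mu)\bigr).$$
\end{theorem}

\begin{proof}
Take $b$, $G$ and $\lambda_v$ as in the previous proof. Fix $v$ and let
$T_v=\lceil\log D_v\rceil+n$. By (\ref{e:lw}) and Lemma~\ref{l:col}, the sum of $w_v$ over the
points with $\lambda_v(x)\le T_v$ is at most $5^n(T_v+1)^{n-1}$.

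Suppose that $\lambda_v(x)=T_v+t$ with $t\ge1$. Then $w_v(x)\le2^{-t}$ by (\ref{e:mink}). By
(\ref{e:lw}) and the inequality of arithmetic and geometric means,
$$
w_v(x)=w_v(x)^{1/n}\,w_v(x)^{(n-1)/n}\le2^{-t/n}\,\frac1n\sum_{j\in I_v}w_{vj}(x).
$$
On these points $(u_i)_{i\in I_v}$ takes at most $(T_v+t+1)^{n-1}$ values. So Lemma~\ref{l:col} gives
$$
\sum_{x\in G}w_v(x)\le5^n\sum_{t\ge0}2^{-t/n}(T_v+t+1)^{n-1}=O_n\bigl(\log^{n-1}(2D_v)\bigr).
$$
We have $\log(2D_v)\le\log(2\Delta/\mu)+\log(1+\mu D_v/\Delta)$, and $\log^{n-1}(1+y)=O_n(y)$ for
$y\ge0$. Summing over $v$ and using Lemma~\ref{l:sum}, we get
$$|G|=O_n\bigl(\nu\log^{n-1}(2\Delta/\mu)+\mu D/\Delta\bigr).$$
By Lemma~\ref{l:D}, $\nu\le D=O_n(\Delta)$. Together with (\ref{e:ubt}) this gives $\nu=O_n(\mu)$,
and the theorem follows.
\end{proof}

\section{Lower bounds}\label{s:low}

We average over congruences, following Veselov's idea of counting the vertices of corner polyhedra
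on average (see \cite{VC}). Let $d,L\ge1$ be integers and $\Lambda\subseteq\ZZ^d$. Call
$y\in\Lambda$ {\em exposed} if $1\le y_i<2^L$ for all $i$ and the simplex
$$S(y)=\Bigl\{y'\ge0:\ \sum_{i=1}^d y'_i/y_i\le d\Bigr\}$$
contains no other point of $\Lambda$. An exposed point is the unique minimizer of a linear form
on the nonnegative points of $\Lambda$.

\begin{lemma}\label{l:rand}
There is a prime $p\le(22\cdot2^L)^d$ with the following property. If $g\in\ZZ^d$ and $g_0\in\ZZ$
are chosen independently and uniformly modulo $p$, then the set
$\Lambda=\{y\in\ZZ^d:\ gy\equiv g_0\pmod p\}$ has on average at least $88^{-d}L^{d-1}$ exposed points.
\end{lemma}

\begin{proof}
Some $\tau\le d(L-1)$ is the sum of the components of at least $L^{d-1}/d$ vectors
$u\in\{0,\dots,L-1\}^d$. Let $Y$ be the set of integer points in the corresponding boxes
$\prod_i[2^{u_i},2^{u_i+1})$. Then $|Y|\ge2^\tau L^{d-1}/d$. Choose a prime $p$ with
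$2\cdot11^d2^\tau<p\le4\cdot11^d2^\tau$. It satisfies the stated bound.

Let $y\in Y$. The cubes $y'+[0,1)^d$, $y'\in S(y)\cap\ZZ^d$, lie in $2S(y)$. Hence
$$
|S(y)\cap\ZZ^d|\le\frac{(2d)^d}{d!}\prod_iy_i\le(4e)^d2^\tau<\frac p2 .
$$
The coordinates of points of $S(y)$ lie in $[0,p)$. So for every other integer point $y'$ of $S(y)$,
the events $y\in\Lambda$ and $y'\in\Lambda$ are independent and have probability $1/p$.
Thus $y$ is exposed with probability at least $1/(2p)$. Finally,
$|Y|/(2p)\ge L^{d-1}/(8d\cdot11^d)\ge88^{-d}L^{d-1}$.
\end{proof}

\begin{lemma}\label{l:con}
For all integers $n,\rho,L\ge1$ there is a polytope $P\subset\RR^n$, given by an integer system
$Ax\le b$ of at most $2\rho^2n$ inequalities, such that
$$
P\cap\ZZ^n\subseteq[0,\,8\cdot4^L\rho^3]^n,\qquad \Delta(A)\le(22\cdot2^L)^n\rho^{2\hn},
$$
and $P_I$ has at least $c^n\rho^{2\hn}L^{n-1}$ vertices.
\end{lemma}

\begin{proof}
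We start with a polygon of Jarn\'\i k's type. Let $F\subset\RR^2$ be the Minkowski sum of the
segments from $0$ to $(i,j)$, where $j/i\in[0,1]$ runs through the reduced fractions with
$1\le i\le\rho$. This polygon lies in $[0,2\rho^3]^2$ and has between $c\rho^2$ and $4\rho^2$ edges.
By the basic property of Farey fractions, any two adjacent edge vectors form a basis of $\ZZ^2$.
The determinant of any two edge vectors is at most $\rho^2$ in absolute value.

First we construct the polytope in a dimension $d\le2L$. Take the product of
$\lfloor d/2\rfloor$ copies of $F$, with one more factor $[0,1]$ if $d$ is odd, and dilate it
$2^{L+2}$ times. Call the result $R$. It is given by at most $2\rho^2d$ integer inequalities, and the
$d\times d$ minors of their matrix are at most $\rho^{2\lfloor d/2\rfloor}$ in absolute value.

At a vertex $v$ of $R$ the primitive edge vectors are the columns of a unimodular matrix $B_v$,
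and $R\subset v+B_v[0,\infty)^d$. The boxes $v+B_v[0,2^L)^d$ lie in $R$ and are pairwise disjoint.
Indeed, in each polygonal factor they lie in the corners cut off by the segments joining the
midpoints of adjacent edges.

Take $\Lambda$ as in Lemma~\ref{l:rand}. For each $v$ the set $\{y:\ v+B_vy\in\Lambda\}$ has the same
distribution as $\Lambda$, and its exposed points give vertices of $\conv(R\cap\Lambda)$. So for some
$g$ and $g_0$ we get at least $c^d\rho^{2\lfloor d/2\rfloor}L^{d-1}$ vertices in this way.
Since there is an exposed point, $\Lambda$ is neither empty nor all of $\ZZ^d$, and so $g\not\equiv0$.
Multiplying the congruence by a unit, we may assume that $g_j=1$ for some $j$, and that
$0\le g_i<p$ for $i=0,\dots,d$.

Replace the coordinate $x_j$ by $(gx-g_0)/p$. This maps $\Lambda$ onto $\ZZ^d$; let $P$ be the image
of $R$. The inverse substitution is integer and has determinant $p$, so the minors are multiplied by
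$p$. On $R\cap\Lambda$ the new coordinate is an integer greater than $-1$, and all coordinates are at most
$$\sum_i x_i\le2L\cdot2^{L+3}\rho^3\le8\cdot4^L\rho^3 .$$
This proves the lemma for $n=d\le2L$.

For general $n$, split the coordinates into $r=\lceil n/(2L)\rceil$ blocks, all of size $2L$ except
possibly the last, and take the product of the polytopes just constructed. The bounds for the minors
multiply, and so do the numbers of vertices of the integer hulls. It remains to note that
$L^{n-r}\ge L^{n-1}L^{-n/(2L)}\ge2^{-n}L^{n-1}$.
\end{proof}

\begin{theorem}\label{t:low}
Let $n\ge2$ and $m\ge2n$. In each of the following cases there is a polytope $P$ with the stated
properties, given by an integer system $Ax\le b$ of at most $m$ inequalities.

{\rm(a)} For $k\ge2$ and $q=\min\{m/n,k^{2/3}\}$: $P\cap\ZZ^n\subseteq E_k^n$, and $P_I$ has at least
$c^nq^{\hn}\log^{n-1}(2k/q^{3/2})$ vertices.

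{\rm(b)} For $\Delta\ge1$ and $\mu=\min\{\zeta,\Delta\}$: $\Delta(A)\le\Delta$, and $P_I$ has at least
$c^n\mu\log^{n-1}\bigl(2(\Delta/\mu)^{1/n}\bigr)$ vertices.
\end{theorem}

\begin{proof}
If $k<64$ in (a), or $\Delta<44^n$ in (b), the unit cube will do. Otherwise we apply
Lemma~\ref{l:con} with the following parameters.

(a) Let $\rho$ be the largest integer with $2\rho^2n\le m$ and $64\rho^3\le k$. Then $\rho\ge1$, and
$2\rho$ violates one of these conditions, so $\rho^2\le q\le64\rho^2$. Let $L\ge1$ be the largest
integer with $16\cdot4^L\rho^3\le k$. Then $\log(2k/q^{3/2})\le2L+7\le9L$.

(b) Let $\rho$ be the largest integer with $2\rho^2n\le m$ and $44^n\rho^{2\hn}\le\Delta$. In the same
way $\rho^{2\hn}\le\mu\le88^n\rho^{2\hn}$. Let $L\ge1$ be the largest integer with
$(22\cdot2^L)^n\rho^{2\hn}\le\Delta$. Then $\log\bigl(2(\Delta/\mu)^{1/n}\bigr)\le L+7\le8L$.
\end{proof}

Comparing Theorem~\ref{t:low} with the results of Section~\ref{s:up}, we obtain the following.

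\begin{corollary}
Let $n\ge2$, $m\ge2n$ and $0<\varepsilon<2/3$. The bound {\rm(\ref{e:k})} for
$m\le2nk^{2/3-\varepsilon}$, and the bound {\rm(\ref{e:D})} for $\zeta\le\Delta^{1-\varepsilon}$, are
attained up to a factor $(C/\varepsilon)^n$. For fixed $n$, the bound of Theorem~\ref{t:fix} has the
exact order for all $m\ge 2n$ and $\Delta\ge1$. The same holds for the number of vertices of $P_I$.
\end{corollary}

\paragraph{Remark}
Some restriction on $m$ is necessary for (\ref{e:k}) to be tight, because
$$N(P)=O_n\bigl(k^{n(n-1)/(n+1)}\bigr)$$
for every $m$. Indeed, irreducible points that are congruent modulo $n$ are in convex position.
Otherwise one of them, $x$, is a convex combination of at most $n+1$ others. One of those, $y$, has
coefficient at least $1/(n+1)$, and then $x\pm(x-y)/n\in P\cap\ZZ^n$. By Andrews' theorem \cite{An},
a subset of $E_k^n$ in convex position has $O_n(k^{n(n-1)/(n+1)})$ points. In particular, the
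exponent $2/3$ in the corollary cannot be increased for $n=2$. We leave open the exact order of the
maximum of $N(P)$ in terms of $m$ and $k$ when $m$ is large.

\section{Bounds for the teaching dimension}\label{s:td}

A function $f:E_k^n\to\{0,1\}$ is a {\em threshold function} if some affine function is negative
on $M_0=f^{-1}(0)$ and positive on $M_1=f^{-1}(1)$. A {\em teaching set} of $f$ is a subset of $E_k^n$
on which no other threshold function agrees with $f$. A point is {\em essential} for $f$ if changing
$f$ at this point alone gives a threshold function. The essential points form the only
inclusion-minimal teaching set (see \cite{SZ}, \cite{CZ}). The {\em teaching dimension}
$\sigma(n,k)$ is the largest size of this set over all $f$.

In the next proof, the reduction to dimension $n-1$ follows \cite{CZ}, and the use of the vertices
of a knapsack polytope follows \cite{SZ}.

\begin{theorem}\label{t:td}
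For all $n\ge2$ and $k\ge2$,
$$c^n\log^{n-2}k\le\sigma(n,k)\le C^n\log^{n-2}k .$$
\end{theorem}

\begin{proof}
{\em Upper bound.} Let the affine function $\ell$ be negative on $M_0$ and positive on $M_1$. After a
reflection we may assume that $\ell$ is nondecreasing in $x_n$. For an essential point $x$ there is an
affine function $\ell_x$ that vanishes at $x$ and has the sign of $\ell$ at all other points of $E_k^n$.
It is a convex combination of $\ell$ and an affine function representing the changed threshold function.

An essential point with $x_n\in\{0,k-1\}$ is essential for the restriction of $f$ to the corresponding
facet of the cube. There are at most $2\sigma(n-1,k)$ such points. Let $T$ be the set of the other
essential points in $M_0$; those in $M_1$ are treated by passing to $1-f$.

For $x\in T$ we have $x-e_n\in M_0$, so $\ell_x$ is increasing in $x_n$, and $x+e_n\in M_1$. Hence the
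projection $x\mapsto x'=(x_1,\dots,x_{n-1})$ is injective on $T$. Its image lies in the polytope
$$R=\{x'\in[0,k-1]^{n-1}:\ \ell(x',0)\le0\le\ell(x',k-1)\},$$
which is given by $2n$ inequalities.

We show that the image is separated in $R$. Suppose that $x\ne y$ are in $T$, $z=2x-y$ and $z'\in R$.
Then $(z',0)\in M_0$ and $(z',k-1)\in M_1$. Since
$$\ell_x(z)=-\ell_x(y)>0,\qquad \ell_y(z)=2\ell_y(x)<0,$$
and both functions increase in the last coordinate, we get $0<z_n<k-1$. Thus $z\in E_k^n$, and the
same two inequalities put $z$ in both $M_1$ and $M_0$, a contradiction.

Theorem~\ref{t:k} now gives $\sigma(n,k)\le2\sigma(n-1,k)+C^n\log^{n-2}k$. Since $\sigma(1,k)\le2$,
the upper bound follows.

{\em Lower bound.} We may assume that $k\ge4$. Put $L=\lfloor\frac12\log k\rfloor$, and let
$1\le d\le2L$. By Lemma~\ref{l:rand} there are $p$ and $g_0,\dots,g_d\in\{0,\dots,p-1\}$ for which
$\Lambda$ has at least $88^{-d}L^{d-1}$ exposed points. Consider the hyperplane
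$$H_d=\{(y,t)\in\RR^{d+1}:\ gy-g_0=pt\}.$$
For an exposed point $y$, the corresponding $t$ is an integer with $0\le t\le\sum y_i<2L\cdot2^L\le k$.
So $(y,t)$ is a vertex of $\conv(H_d\cap E_k^{d+1})$.

Split the $n$ coordinates into $r=\max\{1,\lfloor n/(L+1)\rfloor\}$ blocks, the first $r-1$ of which have
size $L+1$. The last block then has size between $2$ and $2L+1$. Let $H$ be the product of the
corresponding hyperplanes. The number of vertices of $\conv(H\cap E_k^n)$ is at least
$$88^{-n}L^{n-2r}\ge88^{-n}L^{-2n/(L+1)}L^{n-2}\ge c^n\log^{n-2}k .$$

Let $\ell_1=\dots=\ell_r=0$ be the integer equations of $H$. For a large integer $B$, the zeros of
$\ell=\sum_jB^j\ell_j$ in $E_k^n$ are exactly the points of $H\cap E_k^n$. Let $f$ be the threshold
function with $M_0=\{x\in E_k^n:\ \ell(x)\le0\}$. For a vertex $x$ of $\conv(H\cap E_k^n)$, take an
affine function $\ell'$ that is positive at $x$ and negative on the rest of $H\cap E_k^n$. For small
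$\delta>0$ the function $\ell+\delta\ell'$ defines a threshold function that differs from $f$ only
at $x$. So all these vertices are essential for $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} {\bf Andrews G.\,E.}
{\it A lower bound for the volume of strictly convex bodies with many boundary lattice points}.
Trans. Amer. Math. Soc. 106, 1963, 270--279.

\bibitem{AFM} {\bf Arya S., da Fonseca G.\,D., Mount D.\,M.}
{\it Economical convex coverings and applications}. arXiv:2303.08349.

\bibitem{BHL} {\bf B\'ar\'any I., Howe R., Lov\'asz L.}
{\it On integer points in polyhedra: a lower bound}. Combinatorica 12, 1992, 135--142.

\bibitem{Bl} {\bf Bludov M., Gribanov D., Klimenko M., Kupavskii A., L\'angi Z., Rogozin A., Voronov V.}
{\it On the vertices of Delta-modular polyhedra}. arXiv:2506.12774.

\bibitem{CP} {\bf Carl B., Pajor A.}
{\it Gelfand numbers of operators with values in a Hilbert space}. Invent. Math. 94, 1988, 479--504.

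\bibitem{CVGMZ} {\bf Chirkov A.\,Yu., Veselov S.\,I., Gribanov D.\,V., Malyshev D.\,S., Zolotykh N.\,Yu.}
{\it An upper bound on the number of edges of a Gomory corner polyhedron}. arXiv:2611.16839.

\bibitem{CZ} {\bf Chirkov A.\,Yu., Zolotykh N.\,Yu.}
{\it On the number of irreducible points in polyhedra}. arXiv:1306.4289.

\bibitem{CHKM} {\bf Cook W., Hartmann M., Kannan R., McDiarmid C.}
{\it On integer points in polyhedra}. Combinatorica 12, 1992, 27--37.

\bibitem{FVW} {\bf Faifman D., Vernicos C., Walsh C.}
{\it Volume growth of Funk geometry and the flags of polytopes}. arXiv:2306.09268.

\bibitem{Gl} {\bf Gluskin E.\,D.}
{\it Extremal properties of orthogonal parallelepipeds and their applications to the geometry of
Banach spaces}. Math. USSR-Sb. 64, 1989, 85--96.

\bibitem{GMS} {\bf Gribanov D.\,V., Malyshev D.\,S., Shumilov I.\,A.}
{\it On a simple connection between $\Delta$-modular ILP and LP, and a new bound on the number of
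integer vertices}. arXiv:2203.03907.

\bibitem{Ku} {\bf Kuperberg G.}
{\it From the Mahler conjecture to Gauss linking integrals}. Geom. Funct. Anal. 18, 2008, 870--892.

\bibitem{McM} {\bf McMullen P.}
{\it The maximum numbers of faces of a convex polytope}. Mathematika 17, 1970, 179--184.

\bibitem{RSD} {\bf Regev O., Stephens-Davidowitz N.}
{\it An inequality for Gaussians on lattices}. SIAM J. Discrete Math. 31, 2017, 749--757.

\bibitem{RS} {\bf Rogers C.\,A., Shephard G.\,C.}
{\it Convex bodies associated with a given convex body}. J. London Math. Soc. 33, 1958, 270--281.

\bibitem{Sh} {\bf Shevchenko V.\,N.}
{\it On the number of extreme points in integer programming}. Kibernetika (2), 1981, 133--134.

\bibitem{SZ} {\bf Shevchenko V.\,N., Zolotykh N.\,Yu.}
{\it Lower bounds for the complexity of learning half-spaces with membership queries}.
Lecture Notes in Artificial Intelligence 1501, 1998, 61--71.

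\bibitem{Ve} {\bf Vershynin R.}
{\it Integer cells in convex sets}. arXiv:math/0403278.

\bibitem{VC} {\bf Veselov S.\,I., Chirkov A.\,Yu.}
{\it Some estimates for the number of vertices of integer polyhedra}.
J. Appl. Ind. Math. 2, 2008, 591--604.

\bibitem{Zo} {\bf Zolotykh N.\,Yu.}
{\it On the number of vertices in integer linear programming problems}. arXiv:math/0611356.

\end{thebibliography}
\end{document}
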